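\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent{\it #1 step}.}

\title[Inverse scattering for integrable potentials on graphene]{Inverse scattering for integrable potentials on the quantum graph for graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Schr\"odinger operators on the hexagonal metric graph whose edge potentials and $\delta$-couplings are integrable perturbations of a periodic background. Neither symmetry nor compact support of the perturbation is assumed. We characterize the potentials having the same S-matrix, and give a necessary and sufficient condition for a potential to be determined by its S-matrix. Symmetric potentials satisfy this condition, while some potentials perturbing a single edge do not. The S-matrix is needed only near one high van Hove energy or, for exponentially decaying perturbations, on an arbitrary interval in a spectral band.
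\end{abstract}

\maketitle

\section{Introduction}
Let $\Gamma\subset{\bf R}^2$ be the hexagonal lattice, with vertex set $\V$ and with edges $e\in\E$ of length 1. We study the operator $H$ which acts as $-d^2/dz^2+q_e(z)$ on each edge, on continuous functions $U$ subject to the $\delta$-coupling
\begin{equation}\label{coupling}
\sum_{e\ni v}U_e'(v)=\kappa_vU(v),\quad v\in\V .
\end{equation}
The derivatives are taken in the direction away from $v$. We fix a periodic background, consisting of $\kappa_0\in{\bf R}$ and a real $q_0\in L^1(0,1)$ with $q_0(z)=q_0(1-z)$, and denote its operator by $H_0$. The basic example is $q_0=0$, $\kappa_0=0$. By a {\it potential} we mean a family $q=\{q_e,\kappa_v\}$ with the following properties.

\medskip\noindent
{\bf (Q-1)}\quad {\it $q_e\in L^1(0,1)$ is real-valued, and $\kappa_v\in{\bf R}$.}

\medskip\noindent
{\bf (Q-2)}\quad $\|q\|:=\sum_e\|q_e-q_0\|_{L^1}+\sum_v|\kappa_v-\kappa_0|<\infty$.

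\medskip\noindent
The operator $H$, defined through its quadratic form, is self-adjoint. Let $\phi_0$ solve $-\phi''+q_0\phi=\lambda\phi$, $\phi(0)=0$, $\phi'(0)=1$, and put
$$
E(\lambda)=3\phi_0'(1,\lambda)+\kappa_0\phi_0(1,\lambda).
$$
In the basic example $E(\lambda)=3\cos\sqrt\lambda$. The {\it bands} are the components of $\{\lambda\in{\bf R}\,;\,|E(\lambda)|<3\}$. Each band contains two {\it van Hove energies}, defined by $|E(\lambda)|=1$. The S-matrix $S(\lambda)$ is defined at the {\it regular} energies in the bands (see \S\ref{SubS}).

For $\mu\in{\bf R}$, let $\E_\mu$ be the set of edges on which $-d^2/dz^2+q_e$ has the Dirichlet eigenvalue $\mu$. If $e\in\E_\mu$, $y$ is the real normalized eigenfunction and $v$ is an end point of $e$, we put $\nu_{e,\mu}(v)=y'(v)^2$. Objects belonging to a second potential $\wt q$ carry a tilde. Our results are as follows.

\begin{theorem}\label{Main1}
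Let $q,\wt q$ satisfy (Q-1), (Q-2). There is a constant $\Lambda$, depending only on the background and on a bound for $\|q\|,\|\wt q\|$, such that the following are equivalent.

\noindent
(a) $q$ and $\wt q$ have the same regular energies, and $S(\lambda)=\wt S(\lambda)$ at all of them.

\noindent
(b) $S(\lambda_j)=\wt S(\lambda_j)$ for a sequence of energies $\lambda_j$, regular for both potentials, which converges to a van Hove energy $\lambda_*>\Lambda$.

\noindent
(c) For all $v\in\V$ and $\mu\in{\bf R}$, we have $\kappa_v=\wt\kappa_v$, $\E_\mu=\wt\E_\mu$ and
\begin{equation}\label{sumrule}
\sum_{e\in\E_\mu,\ e\ni v}\nu_{e,\mu}(v)=\sum_{e\in\E_\mu,\ e\ni v}\wt\nu_{e,\mu}(v).
\end{equation}
\end{theorem}

We then call $q$ and $\wt q$ {\it isoscattering}. All $\lambda\neq\lambda_*$ near $\lambda_*$ turn out to be regular, so (b) holds whenever the S-matrices agree for almost all large energies.

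\begin{theorem}\label{Main2}
Assume in addition that for some $\gamma>0$ both potentials satisfy
\begin{equation}\label{expdecay}
\|q_e-q_0\|_{L^1}=O(e^{-\gamma|e|}),\quad \kappa_v-\kappa_0=O(e^{-\gamma|v|}).
\end{equation}
Let $I$ be any nonempty open interval in a band. If $S(\lambda)=\wt S(\lambda)$ for all $\lambda\in I$ regular for both potentials, then $q$ and $\wt q$ are isoscattering.
\end{theorem}

\begin{theorem}\label{Main3}
A potential $q$ is isoscattering to no other potential if and only if
\begin{equation}\label{balance}
\prod_{j=1}^n\nu_{e_j,\mu}(v_{j-1})=\prod_{j=1}^n\nu_{e_j,\mu}(v_j)
\end{equation}
for every $\mu\in{\bf R}$ and every simple cycle $v_0,v_1,\dots,v_n=v_0$ whose edges $e_j=v_{j-1}v_j$ all belong to $\E_\mu$.
\end{theorem}

\begin{corollary}\label{Cor}
(1) If $q_e(z)=q_e(1-z)$ for all $e$, or if no $\E_\mu$ contains a cycle, the S-matrix determines $q$ among all potentials satisfying (Q-1), (Q-2).

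\noindent
(2) There are potentials $q$, with $\|q\|$ arbitrarily small, which differ from the background on one edge only and are not determined by the S-matrix.
\end{corollary}

For the simplest isoscattering pair, put the same non-symmetric function on the six sides of one hexagon, once clockwise and once counterclockwise. Condition (c) is then evident.

Ando, Isozaki, Korotyaev and Morioka \cite{AIKM} showed that the S-matrix on an interval determines symmetric $L^2$ potentials which differ from $q_0$ on finitely many edges. The square lattice was treated in \cite{WYB}, and the recovery of the graph structure in \cite{BEILL}. The strongest earlier result known to us is \cite{Eight}, where finitely many $\delta$-couplings are recovered as well. All these papers assume symmetry and finite support. Theorem \ref{Main2} and Corollary \ref{Cor} contain the uniqueness assertions of \cite{AIKM} and of the hexagonal case of \cite[Theorem 1.2]{Eight}. Unlike those papers, we give no reconstruction algorithm. We also do not know whether an arbitrary interval suffices under (Q-2) alone, or whether (Q-2) can be relaxed to decay of order $|e|^{-\rho}$ with $1<\rho\le2$.

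The proof rests on the fact that the Fermi curve at a van Hove energy is a union of three straight lines. At this energy, products of bounded solutions are complete. The resolvent diverges there, but its real part stays bounded, and this lets us pass to the limit. Sections \ref{SecGraph}, \ref{SecRes} and \ref{SecOrth} contain the forward theory. Theorems \ref{Main1} and \ref{Main2} are proved in \S\ref{SecInv}, and Theorem \ref{Main3} in \S\ref{SecIso}.

Several ingredients come from earlier work. The reduction to a vertex operator is standard, see \cite{KP}, \cite{AIKM}. Scattering by integrable potentials on periodic metric graphs was developed in \cite{KS}, and the singularity of lattice resolvents at saddle points was studied in \cite{IJ}. Solutions vanishing in a half-plane are the main tool of \cite{CM}, \cite{IM}, \cite{AIM18}, \cite{AIKM}. Our use of them is analogous to the Volterra method for hyperbolic equations \cite{Ni}. The division argument in Lemma \ref{Synth} is modeled on the Rellich type theorem of \cite{AIM16}. For finite graphs, the need for non-resonance conditions on cycles is known from the work of Kurasov \cite{Ku09}, \cite{Ku24}.

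We write $\la f,u\ra=\sum_vf(v)u(v)$, without complex conjugation. For a matrix $X$ on $\V$, put $\|X\|_1=\sum_{v,w}|X(v,w)|$ and $\|X\|_\infty=\sup_{v,w}|X(v,w)|$. We call $X$ {\it summable} or {\it bounded} if the respective norm is finite. A function $\delta$ on $\E$ is identified with the symmetric matrix whose entry is $\delta(e)$ if $e=vw$ is an edge, and $0$ otherwise. When distances are measured, an edge is identified with its midpoint and a hexagon with its center. The origin is the center of a hexagon.

\section{Quantum graph}\label{SecGraph}

\subsection{Vertex Laplacian}
Identify $\V$ with two copies of ${\bf Z}^2$, so that $u=(u_1,u_2)$ and the adjacency matrix $A$ takes the form
$$
Au=(\widehat p^{\,t}u_2,\ \widehat p\,u_1),\quad (\widehat p\,u_1)(n)=u_1(n)+u_1(n_1+1,n_2)+u_1(n_1,n_2+1).
$$
The symbol of $\widehat p$ is $p(x)=1+e^{ix_1}+e^{ix_2}$, $x\in{\bf T}^2$. On each copy of ${\bf Z}^2$, $A^2-1$ acts as the convolution $\widehat P$ with symbol $P=|p|^2-1$, that is,
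\begin{equation}\label{P}
P(x)=(1+e^{ix_1})(1+e^{-ix_2})(1+e^{i(x_2-x_1)})=8\cos\frac{x_1}2\cos\frac{x_2}2\cos\frac{x_1-x_2}2 .
\end{equation}
The critical values of $P$ are $-1,0,8$. For $0<|E|<3$ we put $\tau=E^2-1$, and define the Fermi curve and the plane waves by
$$
F_\tau=\{x\in{\bf T}^2\,;\,P(x)=\tau\},\quad \psi_x(n)=e^{in\cdot x}\big(1,p(x)/E\big),\quad x\in F_\tau .
$$
Then $A\psi_x=E\psi_x$ and $\overline{\psi_x}=\psi_{-x}$. The curve $F_\tau$ is smooth if $\tau\ne0$. The curve $F_0$ consists of three lines, which cross at the saddle points $(\pi,0),(0,\pi),(\pi,\pi)$.

For $\tau\neq0$, put $G_E=(E+A)g_\tau$, where $g_\tau$ is the convolution with
\begin{equation}\label{gtau}
g_\tau(n)=\frac1{(2\pi)^2}\,{\rm p.v.}\!\int_{{\bf T}^2}\frac{e^{in\cdot x}}{\tau-P(x)}\,dx .
\end{equation}
The matrix $G_E$ is real and symmetric, and $(E-A)G_E=1$. On $F_\tau$ the symbol of $E+A$ has rank one, and the Sokhotski--Plemelj formula gives
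\begin{equation}\label{Plemelj}
(E\pm i0-A)^{-1}(v,w)=G_E(v,w)\mp\frac{i|E|}{4\pi}\int_{F_\tau}\psi_x(v)\overline{\psi_x(w)}\,\frac{dl(x)}{|\nabla P(x)|}.
\end{equation}
These matrices are bounded, by Lemma \ref{PV} below.

\subsection{Edge Schr\"odinger operator}
Parametrize $e=vw$ so that $z=0$ at $w$ and $z=1$ at $v$. Let $\phi$ solve $-\phi''+q_e\phi=\lambda\phi$, $\phi(0)=0$, $\phi'(0)=1$, and put
$$
s_e(\lambda)=\phi(1),\quad c_{vw}(\lambda)=\phi'(1),\quad m_{vw}=c_{vw}/s_e .
$$
The function $s_e$ does not depend on the orientation. For the background we write $s_0,c_0$. We use the following classical facts (see e.g. \cite{PT}, \cite{Si}), in which $k=\sqrt\lambda$ and $k_1=\max(1,|k|)$.

\smallskip\noindent
{\bf (W-1)} $k_1|s_e-s_0|+|c_{vw}-c_0|\le Ck_1^{-1}e^{|{\rm Im}\,k|}\|q_e-q_0\|_{L^1}$, where $C$ depends only on a bound for the $L^1$ norms. The same holds with $q_0,s_0,c_0$ replaced by $0$, $k^{-1}\sin k$, $\cos k$.

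\smallskip\noindent
{\bf (W-2)} The zeros of $s_e$ are the Dirichlet eigenvalues. They are simple and determine $s_e$. At a zero $\mu$ we have $c_{vw}c_{wv}=1$, and $m_{vw}$ has the residue $\nu_{e,\mu}(v)$.

\smallskip\noindent
{\bf (W-3)} ${\rm Im}\,m_{vw}<0$ for ${\rm Im}\,\lambda>0$, and $m_{vw}=\sqrt{-\lambda}+o(1)$ as $\lambda\to-\infty$. On the circles $|k|=\pi(j+\frac12)$, $j\to\infty$, we have $m_{vw}=k\cot k+O(1)$.

\smallskip\noindent
{\bf (W-4)} $m_{vw}$ determines $q_e$ (the Borg--Marchenko theorem).

\smallskip
Moreover, $2E(\lambda)/3$ is the discriminant of a periodic operator on the line. Hence there are infinitely many bands, $E$ maps each of them onto $(-3,3)$, and $E'\ne0$, $s_0\ne0$ on them.

Let $U$ be continuous and solve the differential equation on every edge. If no $s_e$ vanishes, \eqref{coupling} is equivalent to $M(\lambda)u=0$, where $u=U|_\V$ and
$$
(M(\lambda)u)(v)=b_v(\lambda)u(v)-\sum_{w\sim v}\frac{u(w)}{s_{vw}(\lambda)},\quad b_v=\kappa_v+\sum_{w\sim v}m_{vw}.
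$$
For the background, $M_0=(E-A)/s_0$. We define $W(\lambda)$ by
\begin{equation}\label{W}
s_0M=E-A-W .
\end{equation}
By (W-1), $W(\lambda)$ is holomorphic in the norm $\|\cdot\|_1$ where $s_0$ and all $s_e$ are nonzero.

\begin{lemma}\label{McondC}
Condition (c) of Theorem \ref{Main1} holds if and only if $M(\lambda)\equiv\wt M(\lambda)$.
\end{lemma}

\begin{proof}
By (W-2), $s_e=\wt s_e$ for all $e$ if and only if $\E_\mu=\wt\E_\mu$ for all $\mu$. Equation \eqref{sumrule} says that $b_v$ and $\wt b_v$ have the same residues, i.e. that $b_v-\wt b_v$ is entire. By (W-3) and Liouville's theorem, this difference is then the constant $\kappa_v-\wt\kappa_v$.
\end{proof}

\subsection{Gauge transformation}
Suppose that $E\neq0$ and that the entries of $W$ are small. We put
\begin{equation}\label{gauge}
\theta(v)=\Big(1-\frac{W(v,v)}E\Big)^{1/2},\quad Z(e)=\frac{1+W(v,w)}{\theta(v)\theta(w)}-1,\quad e=vw .
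\end{equation}
Then $\theta^{-1}s_0M\theta^{-1}=E-A-Z$, and
\begin{equation}\label{invariant}
(1+Z(e))^2=\frac{E^2}{s_e^2\,b_vb_w}.
\end{equation}
Scattering will give us $Z$. The next lemma recovers $M$ from it.

\begin{lemma}\label{Gauge}
Let $\Gamma'$ be an infinite connected subgraph of $\Gamma$. If $s_e^2b_vb_w\equiv\wt s_e^{\,2}\wt b_v\wt b_w$ for all edges $e=vw$ of $\Gamma'$, then $b_v\equiv\wt b_v$ and $s_e\equiv\wt s_e$ on $\Gamma'$.
\end{lemma}

\begin{proof}
Take a real $\lambda$ outside the countable set of zeros and poles of $E$, $s_0$ and all $s_e,\wt s_e,b_v,\wt b_v$. The sign of $b_v\wt b_v$ is the same at both ends of an edge of $\Gamma'$, hence it is constant on $\Gamma'$. By (W-1), $b_v$ and $\wt b_v$ tend to $E/s_0\ne0$ as $|v|\to\infty$. So the sign is positive.

By (W-3), $\arg(-b_v)-\arg(-\wt b_v)$ is a bounded harmonic function in the upper half-plane. Its boundary values vanish almost everywhere, so it is zero. Hence $\wt b_v/b_v$ is constant, and the constant is 1 by (W-3). Now $s_e^2=\wt s_e^{\,2}$, and both $s_e$ and $\wt s_e$ are positive for $\lambda\to-\infty$.
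\end{proof}

\subsection{S-matrix}\label{SubS}
Let $\mathcal J=\{\lambda\in{\bf R}\,;\,0<|E(\lambda)|<3,\ |E(\lambda)|\neq1\}$. For $\lambda\in\mathcal J$, put $R=(E(\lambda+i0)-A)^{-1}$, which is one of the matrices \eqref{Plemelj}. We call $\lambda\in\mathcal J$ {\it regular} if no $s_e(\lambda)$ vanishes and $1-RW$ is injective on $\ell^\infty(\V)$. Since $RW$ is compact, we can then define $T=W(1-RW)^{-1}:\ell^\infty\to\ell^1$. It satisfies
\begin{equation}\label{T}
T=W+WRT=W+TRW=W+W(R+RTR)W .
\end{equation}
The matrix $R+RTR$ is bounded, so $T$ is a summable matrix. Transposing the first equality shows that $T$ is symmetric.

We use the usual stationary definition of the S-matrix, as in \cite{AIKM}. Let $dV$ be the finite measure $(q_e-q_0)dz$ on $\Gamma$, with the point masses $\kappa_v-\kappa_0$ added at the vertices. Extend $\psi_x$ to a solution $\Psi^0_x$ of the background equation on $\Gamma$, and let $\Psi_x$ be the bounded solution of
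$$
\Psi_x=\Psi_x^0-(H_0-\lambda-i0)^{-1}(\Psi_x\,dV).
$$
Then $S(\lambda)=1-2\pi i\,\mathcal A(\lambda)$, where $\mathcal A(\lambda)$ has the kernel $\int_\Gamma\overline{\Psi^0_{x'}}\Psi_x\,dV$ with respect to a smooth positive measure on $F_\tau$ depending only on the background.

Let $U$ and $U_0$ be bounded continuous functions which solve the perturbed and the background equation on each edge, and let $u,u_0$ be their vertex values. Green's formula gives $\int UU_0\,dV=\la(M-M_0)u,u_0\ra$. Take for $U_0$ the Green function of $H_0$ with pole at a vertex $v$, whose vertex values are $s_0R(v,\cdot)$. We find $\Psi_x|_\V=(1-RW)^{-1}\psi_x$. Taking next $U_0=\overline{\Psi^0_{x'}}$, we see that the kernel of $\mathcal A(\lambda)$ is $-s_0^{-1}\la T\psi_x,\psi_{-x'}\ra$. Therefore
\begin{equation}\label{SequalS}
S(\lambda)=\wt S(\lambda)\iff\la(T-\wt T)\psi_x,\psi_{x'}\ra=0\quad\text{for all }x,x'\in F_\tau .
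\end{equation}

Changing the sign of all functions on one copy of ${\bf Z}^2$ turns $A$ into $-A$. After multiplying \eqref{W} by $-1$, this replaces $E$ by $-E$, and preserves $\theta$, $Z$ and \eqref{SequalS}. So we may always assume that $E(\lambda_*)=1$ at the van Hove energy under consideration.

\section{Resolvent estimates}\label{SecRes}

\subsection{Uniform bound near the van Hove energy}

\begin{lemma}\label{PV}
The matrix $G_E$ is bounded for $0<|E|<3$, $|E|\ne1$. Moreover,
$$
C_G:=\sup_{0<|E-1|\le1/2}\|G_E\|_\infty<\infty .
$$
\end{lemma}

\begin{proof}
For $a\in C^1_0(-1,1)$, subtracting $a(0)$ on $(-1,1)$ shows that
\begin{equation}\label{oneD}
\Big|\,{\rm p.v.}\!\int e^{i\xi t}a(t)\frac{dt}t\Big|\le C\|a\|_{C^1},\quad\xi\in{\bf R}.
\end{equation}
We cut \eqref{gtau} by a partition of unity. Pieces on which $P-\tau$ stays away from 0 are harmless. Near a point where $\partial P/\partial x_j\ne0$, we write $P-\tau$ as $x_j-\Theta$ times a smooth nonvanishing function, with $\Theta$ independent of $x_j$, and apply \eqref{oneD} in the variable $x_j$. This proves the first assertion, and reduces the second to neighborhoods of the saddle points.

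By \eqref{P}, near each saddle point there are affine coordinates in which $P=y_1y_2U(y)$, with $U$ analytic and even, and $U(0)=2$. We have to bound
$$
I={\rm p.v.}\!\int\frac{e^{i\xi\cdot y}\chi(y)}{y_1y_2U(y)-\tau}\,dy
$$
uniformly in $\xi\in{\bf R}^2$ and $\tau\ne0$. Here $\chi$ is smooth and supported in $|y_1|,|y_2|<r$, and $r$ is small and fixed. The part $|y_1|<|\tau|/4r$ of this square has area at most $|\tau|$, and the denominator has modulus at least $|\tau|/4$ there. So it contributes $O(1)$.

On the remaining part put $\sigma=\tau/y_1$, so that $|\sigma|\le4r$. The equation $y_2U(y)=\sigma$ has the solution $y_2=\frac\sigma2V(y_1,\sigma)$, where $V$ is smooth and even, and $V(0)=1$. By \eqref{oneD}, the integral in $y_2$ equals $y_1^{-1}e^{i\varphi}B(y_1,\sigma)$, where
$$
\varphi=\xi_1y_1+\frac{\xi_2\tau}{2y_1}V\Big(y_1,\frac\tau{y_1}\Big),
$$
and $B$, $\nabla B$ are bounded uniformly in $\xi$. Replacing $B$ by $B(0,0)$ causes an error of at most $C\int(|y_1|+|\tau/y_1|)\,dy_1/|y_1|=O(1)$. Since $\varphi$ is odd in $y_1$, it remains to bound $\int\sin\varphi\,dt$, where $y_1=e^t$ ranges over $(|\tau|/4r,r)$.

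Put $a_1=|\xi_1|e^t$ and $a_2=|\xi_2\tau|e^{-t}/2$. The function $V-1$ and its first two derivatives in $t$ are $O(r)$. Where $a_1,a_2\le1$, we use $|\sin\varphi|\le a_1+2a_2$, whose integral is at most 3. The set where $1/4\le a_1/a_2\le4$ has length at most $\log4$. What is left consists of the two intervals $a_1>\max(1,4a_2)$ and $a_2>\max(1,4a_1)$. On each of them $|d\varphi/dt|\ge1/2$ and $d^2\varphi/dt^2\neq0$, so one integration by parts gives a uniform bound.
\end{proof}

\subsection{Solutions supported in sectors and half-planes}
A {\it row} is a straight chain of adjacent hexagons, infinite in both directions. The sides shared by consecutive hexagons are its {\it rungs}. Every edge is a rung of exactly one row, and two non-parallel rows have exactly one hexagon in common. For a row $\ell$ with consecutive rungs $e_j$, $j\in{\bf Z}$, we define the {\it line state}
$$
u_\ell=(-1)^j\ \text{ at both ends of }e_j,\qquad u_\ell=0\ \text{ at all other vertices}.
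$$
It satisfies $Au_\ell=u_\ell$. If a row is drawn horizontally, the vertices of $\Gamma$ lie on horizontal {\it levels}, and every edge joins two consecutive levels.

Let $d_k$, $k\in{\bf Z}/6{\bf Z}$, be the vectors from a hexagon to its neighbors, in cyclic order. Thus $d_k=d_{k-1}+d_{k+1}$. Let $\Sigma_k$ be the closed sector of angle $2\pi/3$ spanned by $d_{k-1}$ and $d_{k+1}$. The linear function $t_k(x)=2x\cdot d_k/|d_k|$ satisfies $t_k(x)\ge|x|$ on $\Sigma_k$.

\begin{lemma}\label{Level}
Let $L$ be a matrix such that, for $v\ne w$, $L(v,w)\neq0$ exactly when $v\sim w$. Draw $\Sigma_k$ in the upper half-plane with one side horizontal. If $u\ne0$ is supported in a translate of $\Sigma_k$, then $Lu\neq0$ at some vertex strictly below the lowest level meeting ${\rm supp}\,u$.
\end{lemma}

\begin{proof}
On that level, ${\rm supp}\,u$ lies in a half-line, so it has an extreme point $v$. One of the lower neighbors $w$ of $v$ has no other neighbor in ${\rm supp}\,u$. Then $(Lu)(w)=L(w,v)u(v)\ne0$.
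\end{proof}

\begin{lemma}\label{Sector}
There is a bounded matrix $\G_k$ such that $(1-A)\G_k=1$ and $\G_k(\cdot,w)$ is supported in the interior of $w+\Sigma_k$.
\end{lemma}

\begin{proof}
Let $\mathcal S_j$ be the translation by $d_j$. By \eqref{P}, $\widehat P$ equals $(1+\mathcal S_{k-1})(1+\mathcal S_k)(1+\mathcal S_{k+1})$ up to a translation. We invert each factor by the geometric series. Since $\mathcal S_k=\mathcal S_{k-1}\mathcal S_{k+1}$, the coefficient of $\mathcal S_{k-1}^a\mathcal S_{k+1}^b$ in the product, $a,b\ge0$, is
$$
(-1)^{a+b}\sum_{j=0}^{\min(a,b)}(-1)^j\in\{0,\pm1\}.
$$
With this inverse, put $\G_k=-(1+A)\widehat P^{-1}$. It is bounded, $(1-A)\G_k=1$, and $\G_k(\cdot,w)$ is supported in some translate of $\Sigma_k$. Now apply Lemma \ref{Level} to each side of $\Sigma_k$.
\end{proof}

\begin{lemma}\label{Half}
Let $0<\epsilon\le1$ and $N'=E-A-Z$, where $Z$ is a function on $\E$. Suppose that $|E-1|,\|Z\|_\infty\le\eta$, with $\eta$ sufficiently small depending only on $\epsilon$.

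\noindent
(1) There is a matrix $\G_k'$ such that $N'\G_k'=1$, and $\G_k'(\cdot,w)$ is supported in $w+\Sigma_k$ and is $O(e^{2\epsilon|v|})$.

\noindent
(2) Let $h$ be a hexagon in a row $\ell$, and $\Pi$ a half-plane bounded by the axis of $\ell$. Then $N'u=0$ has a solution supported in $\Pi\cup{\rm supp}\,u_\ell$ such that
$$
|u(v)-u_\ell(v)|\le C_\epsilon\eta\,e^{3\epsilon|v-h|}.
$$
\end{lemma}

\begin{proof}
Write $N'=1-A-Y$, where $Y=1-E+Z$.

(1) Consider the functions supported in $w+\Sigma_k$, with the norm $\sup e^{-\epsilon t_k}|f|$. Since $t_k(x)\ge|x|$ on $\Sigma_k$, $\G_k$ has norm at most $C_\epsilon$ on this space. Every neighbor of a vertex in the interior of $w+\Sigma_k$ lies in $w+\Sigma_k$. Hence $Y\G_k$ preserves the space, and its norm is at most $C_\epsilon\eta$. Put $\G_k'=\G_k\sum_{j\ge0}(Y\G_k)^j$.

(2) Take Cartesian coordinates $(\xi,\zeta)$ with origin $h$ and $\Pi=\{\zeta\ge0\}$. Let $\Sigma^\pm$ be the sector $\Sigma_k$ which lies in $\Pi$ and contains $(\pm1,0)$, and let $\G^\pm$ be its matrix from Lemma \ref{Sector}. Put
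$$
\G f=\G^+(1_{\xi\ge0}f)+\G^-(1_{\xi<0}f),\qquad \omega=|\xi|+2\zeta .
$$
On $\Sigma^\pm$ we have $\pm\xi+2\zeta\ge|(\xi,\zeta)|$. Hence $\G(v,w)\ne0$ implies $\omega(v)-\omega(w)\ge|v-w|$, and $\G$ has norm at most $C_\epsilon$ with respect to $\sup e^{-\epsilon\omega}|f|$. The rungs of $\ell$ end on the levels $\zeta=\pm\frac12$, and the next lower level is $\zeta=-1$. So $\G Y$ preserves the functions supported in $\zeta\ge-\frac12$. Put $u=\sum_{j\ge0}(\G Y)^ju_\ell$.
\end{proof}

\subsection{Analytic continuation}

\begin{lemma}\label{Cont}
Assume \eqref{expdecay}, and let $J$ be a component of $\mathcal J$. All but countably many $\lambda\in J$ are regular for both potentials. If $S(\lambda)=\wt S(\lambda)$ at all such $\lambda$ in some open subinterval, the same holds throughout $J$.
\end{lemma}

\begin{proof}
Fix $\lambda_0\in J$, with corresponding value $\tau_0$. The flow of $\nabla P/|\nabla P|^2$ gives diffeomorphisms $x\mapsto x(t)$ from $F_{\tau_0}$ onto $F_t$, and they extend holomorphically to complex $t$ near $\tau_0$. Hence $\int_{F_t}e^{in\cdot x}dl/|\nabla P|$ extends holomorphically. Its exponential growth rate in $n$ is as small as we wish if $t$ is close to $\tau_0$. The kernel of $(\tau-\widehat P)^{-1}$ is a constant times the Cauchy integral of this function of $t$. Deforming the contour, we continue $R$ from ${\rm Im}\,\lambda>0$ to a disc around $\lambda_0$, with $|R(v,w)|\le Ce^{\gamma|v-w|/4}$.

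By (W-1), a small disc contains only finitely many zeros of the functions $s_e$. Outside them, $RW$ is a holomorphic family of compact operators on the space of functions which are $O(e^{\gamma|v|/4})$. For ${\rm Im}\,\lambda>0$, a null vector of $1-RW$ lies in $\ell^2$ and would give an eigenfunction of $H$, which is impossible. By the analytic Fredholm theorem, $\la(T-\wt T)\psi_{x(\tau)},\psi_{x'(\tau)}\ra$ is holomorphic in the disc minus a closed countable set. The lemma follows from \eqref{SequalS} and the connectedness of $J$.
\end{proof}

\section{From S-matrix to orthogonality relations}\label{SecOrth}

\subsection{Completeness of plane waves}

\begin{lemma}\label{Synth}
Let $f\in\ell^1(\V)$ satisfy $\la f,\psi_x\ra=0$ for all $x\in F_\tau$, and let $Au=Eu$. Then $\la f,u\ra=0$ in each of the following cases.

\noindent
(1) $E=1$ and $u$ is bounded.

\noindent
(2) $f=O(e^{-\gamma|v|/2})$, $u=O(e^{\epsilon_0|v|})$ and $0<|E-1|<\epsilon_0$. Here $\epsilon_0\in(0,\min(1,\gamma/2))$ is a constant depending only on $\gamma$.
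\end{lemma}

\begin{proof}
We have $u_2=\widehat p\,u_1/E$ and $(\widehat P-\tau)u_1=0$. Thus $\la f,u\ra=\la g,u_1\ra$ with $g=f_1+\widehat p^{\,t}f_2/E$, and $\Phi(x)=\sum_n g(n)e^{in\cdot x}$ vanishes on $F_\tau$.

(1) A finite union $F$ of cosets of closed subgroups of ${\bf T}^2$ is a set of spectral synthesis \cite[\S7.5]{Ru}. This means that $g\in\ell^1$ annihilates every bounded sequence with spectrum in $F$ as soon as $\Phi=0$ on $F$. We apply this to $F_0$, which contains the spectrum of $u_1$.

(2) The function $\Phi$ is holomorphic in a tube around ${\bf T}^2$ whose width depends only on $\gamma$. Each point of $F_0$ has a neighborhood in this tube with holomorphic coordinates $(y_1,y_2)$, real at the real points and ranging over a bidisc, in which $P=y_1$ or $P=y_1y_2$. Finitely many such neighborhoods cover $F_0$. For small real $\tau\ne0$, the complex curve $P=\tau$ meets each of them in a disc or an annulus containing an arc of $F_\tau$. Hence $\Phi$ vanishes on this disc or annulus, and $dP\neq0$ there.

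By compactness, there is a thinner tube, independent of small $\tau$, in which these neighborhoods cover the complex curve. So $\Phi/(P-\tau)$ is holomorphic in the thinner tube. Thus $g=(\widehat P-\tau)g'$, where $g'$ decays exponentially at a rate independent of $\tau$. For small $\epsilon_0$ we get $\la g,u_1\ra=\la g',(\widehat P-\tau)u_1\ra=0$.
\end{proof}

\subsection{Orthogonality of solutions}
Let $\mathcal H_E$ be the space of the functions $\int\psi_x\,dm(x)$, where $m$ is a finite complex measure on $F_\tau$. By \eqref{Plemelj},
$$
\mathcal X_E:=\mathcal H_E+R\,\ell^1=\mathcal H_E+G_E\,\ell^1 .
$$
This space contains $\ell^1$, because $f=R(E-A)f$ for $f\in\ell^1$.

\begin{lemma}\label{Orth}
Let $\lambda$ be regular for both potentials, and $S(\lambda)=\wt S(\lambda)$. For nowhere vanishing functions $\theta,\wt\theta$, put $N=\theta^{-1}s_0M\theta^{-1}$ and $\wt N=\wt\theta^{-1}s_0\wt M\wt\theta^{-1}$. If $Nu=0$ and $\wt N\wt u=0$, then
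$$
\la(N-\wt N)u,\wt u\ra=0
$$
in each of the following cases.

\noindent
(1) $\theta-1,\wt\theta-1\in\ell^1$ and $u,\wt u\in\mathcal X_E$.

\noindent
(2) \eqref{expdecay} holds, $0<|E-1|<\epsilon_0$, the functions $\theta-1,\wt\theta-1$ are $O(e^{-\gamma|v|})$, and $u,\wt u$ are $O(e^{\epsilon_0|v|})$.
\end{lemma}

\begin{proof}
We have $\la(\wt N-N)u,\wt u\ra=\la(E-A)u,\wt u\ra-\la u,(E-A)\wt u\ra$. Since $A$ is symmetric, the right-hand side does not change when we add to $u$ or $\wt u$ a function which is in $\ell^1$ in case (1), or is $O(e^{(\epsilon_0-\gamma)|v|})$ in case (2). So we may replace $u,\wt u$ by $u/\theta,\wt u/\wt\theta$, and assume $\theta=\wt\theta=1$.

The functions $u^0=u-RWu$ and $\wt u^0=\wt u-R\wt W\wt u$ solve the free equation. By \eqref{T}, $Wu=Tu^0$ and $\wt W\wt u=\wt T\wt u^0$. Since $R$ and $\wt T$ are symmetric,
\begin{equation}\label{identity}
\la(W-\wt W)u,\wt u\ra=\la Wu,\wt u^0\ra-\la u^0,\wt W\wt u\ra=\la(T-\wt T)u^0,\wt u^0\ra .
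\end{equation}
In case (1), $u^0,\wt u^0\in\mathcal H_E$, and we integrate \eqref{SequalS}. In case (2), \eqref{T} shows that $(T-\wt T)(v,w)=O(e^{-\gamma(|v|+|w|)/2})$. We start from \eqref{SequalS} and apply Lemma \ref{Synth} (2), first in one variable and then in the other.
\end{proof}

\section{Inverse scattering}\label{SecInv}

\subsection{Products of solutions at the van Hove energy}

\begin{lemma}\label{Hexagon}
Let $e_1,\dots,e_6$ be the sides of a hexagon in cyclic order, and $\ell_j$ the row with rungs $e_j,e_{j+3}$. For any function $\delta$ on $\E$,
$$
\sum_{j=1}^3|\delta(e_j)+\delta(e_{j+3})|\le\sum_{1\le i<j\le3}|\la\delta u_{\ell_i},u_{\ell_j}\ra| .
$$
\end{lemma}

\begin{proof}
Let $e_j=v_jv_{j+1}$ and $X_j=\delta(e_j)+\delta(e_{j+3})$. Up to sign, $u_{\ell_1}$ and $u_{\ell_2}$ take the values $(1,1,0,-1,-1,0)$ and $(0,1,1,0,-1,-1)$ at $v_1,\dots,v_6$. The six sides are the only edges joining a point of ${\rm supp}\,u_{\ell_1}$ to a point of ${\rm supp}\,u_{\ell_2}$. Hence $\la\delta u_{\ell_1},u_{\ell_2}\ra=\pm(X_1+X_2-X_3)$. The cyclic permutations of this formula also hold, and each $X_j$ is half the sum of two of the three brackets.
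\end{proof}

\begin{theorem}\label{Complete}
There is an absolute constant $\eta_0>0$ with the following property. Let $Z,\wt Z,\delta\in\ell^1(\E)$ and $\|Z\|_1,\|\wt Z\|_1\le\eta_0$. Suppose that $\la\delta u,\wt u\ra=0$ for all bounded solutions of $(1-A-Z)u=0$ and $(1-A-\wt Z)\wt u=0$. Then $\delta=0$.
\end{theorem}

\begin{proof}
For a row $\ell$ with consecutive rungs $e_j$, let $\delta^\ell$ be the restriction of $\delta$ to these rungs, and put
$$
\delta_j=\delta(e_j),\qquad D_\ell=\sum_j|\delta_{j-1}+\delta_j|,\qquad D=\sum_\ell D_\ell<\infty .
$$
Since $\delta_j\to0$, we have $\sup_j|\delta_j|\le D_\ell$. So it suffices to show that $D=0$. Lemma \ref{Hexagon} controls $D$ but not $\|\delta\|_1$, and we must therefore estimate all errors in terms of $D$.

\step{1st} For a hexagon $h$ in $\ell$, let $B_\ell u(h)$ be the sum of the values of $u$ at the two opposite vertices of $h$ which are not on rungs of $\ell$. We define
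$$
\|u\|_*=\sup_v|u(v)|+\sum_\ell\,\sup_{h\in\ell}|B_\ell u(h)| .
$$
Let $f=(1-A)u$, and let $h,h'\in\ell$ share the rung $vw$. The four vertices entering $B_\ell u(h)$ and $B_\ell u(h')$ are the other neighbors of $v$ and $w$. Hence
$$
B_\ell u(h)+B_\ell u(h')=-f(v)-f(w).
$$
We apply this to $u=\G(\cdot,w)$, where $\G=\G_0$ is the matrix of Lemma \ref{Sector}. Every row leaves $w+\Sigma_0$ in at least one direction, and $B_\ell u$ eventually vanishes in that direction. Thus $B_\ell u=0$, except on the three rows having a rung at $w$, where $|B_\ell u|\le1$. It follows that
\begin{equation}\label{Gstar}
\|\G f\|_*\le C\|f\|_{\ell^1}.
\end{equation}
Similarly $\|u_\ell\|_*=3$, because $B_mu_\ell\ne0$ only for the two parallel rows $m$ next to $\ell$.

\step{2nd} We claim that for all functions $r,\wt r$
\begin{equation}\label{bilinear}
|\la\delta^\ell r,\wt r\ra|\le CD_\ell\|r\|_*\|\wt r\|_*,\qquad
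\sum_m|\la\delta^\ell u_m,r\ra|\le CD_\ell\|r\|_* ,
\end{equation}
where $m$ runs over all rows. Let $h_j$ be the hexagon between $e_{j-1}$ and $e_j$. Write $e_{j-1}=vw$ and $e_j=v'w'$, with $v',w'$ opposite to $v,w$ in $h_j$. Then $r(v)+r(v')$ and $r(w)+r(w')$ are the values $B_mr(h_j)$ for the two other rows $m$ through $h_j$. Each such row meets $\ell$ only once. So the moduli of these values, summed over $j$, total at most $\|r\|_*$.

Put $\Phi_{j-1}=r(v)\wt r(w)+r(w)\wt r(v)$. From
$$
r(v)\wt r(w)-r(v')\wt r(w')=\big(r(v)+r(v')\big)\wt r(w)-r(v')\big(\wt r(w)+\wt r(w')\big)
$$
we get $\sum_j|\Phi_j-\Phi_{j-1}|\le2\|r\|_*\|\wt r\|_*$. The first inequality in \eqref{bilinear} now follows from
$$
2\la\delta^\ell r,\wt r\ra=2\sum_j\delta_j\Phi_j=\sum_j(\delta_{j-1}+\delta_j)\Phi_j-\sum_j\delta_{j-1}(\Phi_j-\Phi_{j-1}).
$$
In the second inequality, the term $m=\ell$ is covered by the first, and the other rows parallel to $\ell$ contribute nothing. Suppose that $m$ crosses $\ell$ at $h_j$. On the rungs of $\ell$, $u_m$ is nonzero only at one opposite pair, say $v,v'$, where it has opposite signs. Hence
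$$
\pm\la\delta^\ell u_m,r\ra=\delta_{j-1}r(w)-\delta_jr(w')=(\delta_{j-1}+\delta_j)r(w)-\delta_j\big(r(w)+r(w')\big).
$$
Summing over $m$ completes the proof of \eqref{bilinear}.

\step{3rd} Put $f_\ell=\sum_{j\ge0}(Z\G)^jZu_\ell$ and $r_\ell=\G f_\ell$. Since $\sum_\ell|u_\ell(v)|=3$ at every vertex, we have $\sum_\ell\|f_\ell\|_{\ell^1}\le6\eta_0$ for small $\eta_0$. By \eqref{Gstar}, $\sum_\ell\|r_\ell\|_*\le C\eta_0$. The function $u_\ell+r_\ell$ is a bounded solution for $Z$. Define $\wt r_m$ likewise for $\wt Z$. By assumption,
$$
-\la\delta u_\ell,u_m\ra=\la\delta u_\ell,\wt r_m\ra+\la\delta u_m,r_\ell\ra+\la\delta r_\ell,\wt r_m\ra .
$$
We sum the moduli over all non-parallel pairs $\ell,m$. Lemma \ref{Hexagon} and \eqref{bilinear} give $D\le C\eta_0D$. Hence $D=0$ if $\eta_0$ is small.
\end{proof}

\subsection{Integrable potentials}
We prove Theorem \ref{Main1}. By Lemma \ref{McondC} and \eqref{SequalS}, (c) implies (a). The first step below shows that (a) implies (b). The remaining steps derive $M\equiv\wt M$ from (b), which gives (c).

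\step{1st} At a large van Hove energy $\lambda_*=k^2$, (W-1) gives $3|\cos k|=1+O(1/k)$, and hence $|s_0|\ge1/(2k)$. The entries of $W$ are
$$
W(v,w)=\frac{s_0}{s_{vw}}-1,\qquad W(v,v)=s_0(\kappa_0-\kappa_v)+\sum_{w\sim v}\Big(c_0-c_{vw}\frac{s_0}{s_{vw}}\Big).
$$
Using (W-1) again, we find $\|W(\lambda_*)\|_1=O(1/k)$. We can therefore choose $\Lambda$ so that the following holds for both potentials in a complex neighborhood of any van Hove energy $\lambda_*>\Lambda$: the functions $\theta-1$ and $Z$ of \eqref{gauge} are holomorphic with values in $\ell^1$, and
$$
\|W\|_1,\ \|Z\|_1\le\min\big(\eta_0,1/(2C_G)\big).
$$
All real $\lambda\ne\lambda_*$ near $\lambda_*$ are then regular. Indeed, let $u=RWu$ be bounded and $f=Wu$. Then $\la Rf,\overline f\ra=\la u,W\overline u\ra$ is real. By \eqref{Plemelj}, $\la f,\psi_x\ra=0$ on $F_\tau$. Hence $u=G_EWu$, and so $u=0$.

\step{2nd} Assume (b), and suppose that $Z(\lambda)-\wt Z(\lambda)$ does not vanish identically near $\lambda_*$. Then for some integer $\alpha\ge0$ the limit
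$$
\delta=\lim_{\lambda\to\lambda_*}(\lambda-\lambda_*)^{-\alpha}\big(Z(\lambda)-\wt Z(\lambda)\big)
$$
exists in $\ell^1(\E)$ and is nonzero. Write $Z_j=Z(\lambda_j)$, $Z_*=Z(\lambda_*)$ and $G_j=G_{E(\lambda_j)}$. By Lemma \ref{PV}, after passing to a subsequence, $G_j$ converges entrywise to a symmetric matrix $G_*$ with $\|G_*\|_\infty\le C_G$ and $(1-A)G_*=1$.

\step{3rd} Let $x,x'\in F_0$. Since $P$ takes both signs near every point of $F_0$, there are points $x_j\to x$ and $x_j'\to x'$ on the Fermi curves of $\lambda_j$. Put
$$
u_j=(1-G_jZ_j)^{-1}\psi_{x_j},\qquad\wt u_j=(1-G_j\wt Z_j)^{-1}\psi_{x'_j}.
$$
They belong to $\mathcal X_{E(\lambda_j)}$, and Lemma \ref{Orth} (1) gives $\la(Z_j-\wt Z_j)u_j,\wt u_j\ra=0$. By dominated convergence in the Neumann series, $u_j$ and $\wt u_j$ converge pointwise and boundedly. We divide by $(\lambda_j-\lambda_*)^\alpha$ and let $j\to\infty$. This yields
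$$
\la\mathcal K\psi_x,\psi_{x'}\ra=0,\qquad\mathcal K=\sum_{a,b\ge0}(\wt Z_*G_*)^a\,\delta\,(G_*Z_*)^b .
$$

\step{4th} The matrix $\mathcal K$ is summable. Applying Lemma \ref{Synth} (1) in each variable, we get $\la\mathcal Ku^0,\wt u^0\ra=0$ for all bounded free solutions $u^0,\wt u^0$ at $E=1$. Every bounded solution of $(1-A-Z_*)u=0$ has the form $(1-G_*Z_*)^{-1}u^0$, with the free solution $u^0=u-G_*Z_*u$. The same holds for $\wt Z_*$. Theorem \ref{Complete} now gives $\delta=0$, a contradiction.

Thus $Z\equiv\wt Z$ near $\lambda_*$. By \eqref{invariant} and Lemma \ref{Gauge}, $M\equiv\wt M$. This proves Theorem \ref{Main1}.

\subsection{Exponentially decaying potentials}
We prove Theorem \ref{Main2}. The interval $I$ meets a component $J$ of $\mathcal J$, and one end point $\lambda_*$ of $J$ is a van Hove energy. It may lie below $\Lambda$, so that $W$ is small only far from the origin.

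Put $\epsilon=\min(\epsilon_0/3,\gamma/14)$, and fix $\eta\in(0,\epsilon_0)$ sufficiently small depending on $\epsilon$. Choose a large $\rho$ and a small disc $\mathcal O$ around $\lambda_*$. For $\lambda\in\mathcal O$, define $\theta(v)$ and $Z(vw)$ by \eqref{gauge} when $|v|,|w|>\rho$, and put $\theta=1$, $Z=0$ elsewhere. Do the same for $\wt q$. We can arrange that $|E-1|,\|Z\|_\infty,\|\wt Z\|_\infty\le\eta$ on $\mathcal O$. The matrices
$$
N=\theta^{-1}s_0M\theta^{-1},\qquad N'=E-A-Z
$$
differ only on $K\times K$, where $K=\{v\,;\,|v|\le\rho+1\}$.

Let $J'$ be the set of $\lambda\in J\cap\mathcal O$ which are regular for both potentials. By Lemma \ref{Cont}, $J'$ is uncountable and $S=\wt S$ on $J'$. Fix $\lambda\in J'$. We call a function {\it moderate} if it is $O(e^{\epsilon_0|v|})$. Lemma \ref{Orth} (2) applies to all moderate solutions.

\step{1st} {\it For each $k$, a moderate solution of $\wt N'u=0$ can be changed on $K+\Sigma_k$ into a moderate solution for $\wt N$.} Indeed, $\wt N\wt\G'_k=1+(\wt N-\wt N')\wt\G'_k$ maps the finite-dimensional space of functions supported in $K$ into itself. It is injective there by Lemma \ref{Level}, hence surjective. Since $\wt Nu$ is supported in $K$, we can solve $\wt N(u+\wt\G_k'f)=0$ with $f$ supported in $K$.

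\step{2nd} Fix $k$, and write points of the plane as $\alpha d_{k-1}+\beta d_{k+1}$. The hexagons are the integer points $(\alpha,\beta)$. At a vertex, each of $\alpha$, $\beta$, $\alpha-\beta$ lies in $\frac13{\bf Z}\setminus{\bf Z}$, and along an edge each of them varies by at most $\frac23$. Take an integer $L$ with $\alpha,\beta<L-2$ on $K$, and let $h_0=(L,L)$. For a hexagon $h$, let $\E(h)$ be the set of sides of the hexagons with centers in $h+\Sigma_k$.

Let $h=(a,b)$ with $a,b\ge L$, and write $\alpha'=\alpha-a$, $\beta'=\beta-b$. Consider the three pairs of half-planes
$$
(\beta'\ge0,\ \alpha'\ge0),\qquad(\beta'\ge0,\ \alpha'\ge\beta'),\qquad(\alpha'\ge0,\ \beta'\ge\alpha').
$$
They are bounded by the three pairs of rows through $h$. For each pair, let $u$ and $\wt u$ be the solutions from Lemma \ref{Half} (2), for $N'$ and the first half-plane, and for $\wt N'$ and the second. Put $\delta=Z-\wt Z$. Since $u=0$ on $K$, we have $Nu=0$ and $(\wt N-N)u=\delta u$. Moreover, $\delta u=0$ on $K-\Sigma_k=K+\Sigma_{k+3}$. By the 1st step and Lemma \ref{Orth} (2),
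\begin{equation}\label{halforth}
\la\delta u,\wt u\ra=0 .
\end{equation}

Only edges in $\E(h)$ contribute to \eqref{halforth}. To see this, let $v\sim w$ and $u(v)\wt u(w)\ne0$. We claim that $\alpha',\beta'\ge-\frac23$ at both $v$ and $w$. For the second pair, $\beta'(v)\ge-\frac13$ and $(\alpha'-\beta')(w)\ge-\frac13$. Since integer values are excluded, $\beta'(w)\ge-\frac23$ and $(\alpha'-\beta')(v)\ge-\frac23$. Thus $\alpha'\ge-1$, and hence $\alpha'\ge-\frac23$, at both points. The third pair is symmetric to the second, and the first is immediate. Now the midpoint of $vw$ is the mean of two hexagons which differ by $(1,0)$, $(0,1)$ or $(1,1)$. The larger of them has $\alpha',\beta'\ge0$, so $vw\in\E(h)$.

\step{3rd} Since $14\epsilon\le\gamma$, the number $Q=\sup_{e\in\E(h_0)}e^{7\epsilon t_k(e)}|\delta(e)|$ is finite. On $\E(h)$ we have $t_k(e-h)\ge|e-h|-C$. By \eqref{halforth} and Lemma \ref{Half} (2), any two distinct rows $\ell,m$ through $h$ satisfy
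$$
|\la\delta u_\ell,u_m\ra|\le C_\epsilon\eta\sum_{e\in\E(h)}|\delta(e)|\,e^{6\epsilon|e-h|}\le C'_\epsilon\,\eta\,Q\,e^{-7\epsilon t_k(h)} .
$$
By Lemma \ref{Hexagon}, a bound of the same form holds for $|\delta(e)+\delta(e')|$, where $e,e'$ are opposite sides of $h$. For $e\in\E(h_0)$, the value $\delta(e)$ is an alternating sum of such terms along a half-row of direction $d_{k-1}$, $d_k$ or $d_{k+1}$ in $h_0+\Sigma_k$. Summing a geometric series, we obtain $Q\le C''_\epsilon\eta Q$. Hence $Q=0$, by the choice of $\eta$.

This holds for all $\lambda\in J'$. By \eqref{invariant} and Lemma \ref{Gauge}, $s_e\equiv\wt s_e$ and $b_v\equiv\wt b_v$ on the subgraph $\E(h_0)$. The six subgraphs obtained by varying $k$ cover all but a finite part of $\Gamma$. So there is a set $K_1=\{v\,;\,|v|\le\rho_1\}\supset K$ such that $M(\lambda)-\wt M(\lambda)$ vanishes outside $K_1\times K_1$ for every $\lambda$.

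\step{4th} Let $\lambda\in J'$, and let $u$ be finitely supported with $Mu=0$ on $K_1$. Then $f=N\theta u$ is finitely supported outside $K_1$. For $w\notin K_1$, choose $k(w)$ so that $d_{k(w)}$ makes an angle of at most $\pi/6$ with $w$. Then $w+\Sigma_{k(w)}$ does not meet $K_1$. Hence
$$
u-\theta^{-1}\sum_wf(w)\,\G'_{k(w)}(\cdot,w)
$$
is a moderate solution for $M$ on all of $\V$, and it equals $u$ on $K_1$. The same construction applies to $\wt M$. Lemma \ref{Orth} (2), used with $\theta=\wt\theta=1$, gives
\begin{equation}\label{local}
\la(M-\wt M)u,\wt u\ra=0\quad\text{whenever }Mu=0\text{ and }\wt M\wt u=0\text{ on }K_1 .
\end{equation}

The restrictions of $M(\lambda)$ and $\wt M(\lambda)$ to $K_1\times K_1$ are diagonally dominant for $\lambda\to-\infty$, hence invertible outside a discrete subset of ${\bf C}$. So the solutions in \eqref{local} are determined on $K_1$, meromorphically in $\lambda$, by their values at the outer neighbors of $K_1$. Since $J'$ is uncountable, \eqref{local} holds for all $\lambda$ outside a discrete set. By \eqref{identity} and \eqref{SequalS}, $S(\lambda)=\wt S(\lambda)$ at all energies outside this set which are regular for both potentials. Thus (b) of Theorem \ref{Main1} holds, and Theorem \ref{Main2} is proved.

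\section{Isoscattering potentials}\label{SecIso}
By (W-2), for $e=vw\in\E_\mu$ we can write
$$
\nu_{e,\mu}(v)=\rho_e\exp\sigma_{vw},\qquad\rho_e=|\partial_\lambda s_e(\mu)|^{-1},\qquad\sigma_{vw}=\log|c_{vw}(\mu)|=-\sigma_{wv}.
$$
Condition \eqref{balance} says that the sum of $\sigma$ around the cycle is zero.

\subsection{Uniqueness}
Assume \eqref{balance} for all cycles, and let $\wt q$ be isoscattering to $q$. By Theorem \ref{Main1}, $\kappa_v=\wt\kappa_v$ and $s_e=\wt s_e$, so that $\rho_e=\wt\rho_e$.

Fix $\mu$. The functions $\sigma$ and $\wt\sigma$ are summable on $\E_\mu$, and $\rho_e$ is bounded there. This is trivial if $\E_\mu$ is finite. Otherwise (W-1) forces $s_0(\mu)=0$. Then $|c_0(\mu)|=1$ by the symmetry of $q_0$, and the assertion follows from (W-1).

By \eqref{balance}, $\sigma_{vw}=\omega(w)-\omega(v)$ on $\E_\mu$ for some real function $\omega$. We let $\omega$ vanish at one vertex of each component. It is then bounded, because $\sigma$ is summable. Multiply \eqref{sumrule} by $\exp(2\omega(v))$, subtract the two sides, and sum over $v$. The sum converges absolutely, and grouping it by edges gives
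$$
\sum_{e=vw\in\E_\mu}2\rho_e\exp\big(\omega(v)+\omega(w)\big)\big(\cosh(\wt\sigma_{vw}-\sigma_{vw})-1\big)=0 .
$$
Hence $\wt\sigma=\sigma$. As $\mu$ was arbitrary, $m_{vw}-\wt m_{vw}$ is entire for every edge. It vanishes by (W-3), and (W-4) gives $q_e=\wt q_e$.

\subsection{Non-uniqueness}
We recall the classical way of changing one norming constant (\cite{PT}, \cite{GT}). Let $y$ be the normalized Dirichlet eigenfunction of $q_e$ for $\mu$, let $a>0$, and put
\begin{equation}\label{Darboux}
\wt q_e=q_e-2(\log\Theta)'',\qquad\Theta(z)=1+a\int_0^zy^2\,dt .
\end{equation}
The solution $\phi$ with $\phi(0)=0$, $\phi'(0)=1$ is transformed into $\wt\phi=\phi-a\Theta^{-1}y\int_0^zy\phi\,dt$. Since $y(1)=0$, we have $\wt s_e=s_e$. At the other Dirichlet eigenvalues $\wt\phi'(1)=\phi'(1)$, by orthogonality, while at $\mu$ we get $\wt\phi'(1)=\phi'(1)/(1+a)$. So \eqref{Darboux} multiplies $\nu_{e,\mu}$ by $1+a$ at $z=0$, divides it by $1+a$ at $z=1$, and leaves all other Dirichlet data unchanged.

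Suppose that \eqref{balance} fails on a cycle. Put $x_j=\nu_{e_j,\mu}(v_{j-1})$ and $\rho_j=\rho_{e_j}$, so that $\nu_{e_j,\mu}(v_j)=\rho_j^2/x_j$. Reversing the cycle if necessary, we may assume $\prod_j(x_j/\rho_j)^2<1$. By \eqref{Darboux}, we can replace each $x_j$ by $x_j+1/\xi_j$ with any $\xi_j>0$. Condition \eqref{sumrule} at $v_j$ then reads
$$
\frac{\rho_j^2}{x_j+1/\xi_j}+\frac1{\xi_{j+1}}=\frac{\rho_j^2}{x_j},\qquad\text{i.e.}\qquad
\xi_{j+1}=\Big(\frac{x_j}{\rho_j}\Big)^2\xi_j+\frac{x_j}{\rho_j^2},
$$
where $\xi_{n+1}=\xi_1$. The composition of these $n$ affine maps has positive coefficients and slope less than 1, so it has a positive fixed point. The resulting potential $\wt q\ne q$ satisfies (Q-1), (Q-2) and condition (c) of Theorem \ref{Main1}. This proves Theorem \ref{Main3}.

Finally we prove Corollary \ref{Cor}. For symmetric $q_e$ we have $\sigma_{vw}=0$, and in the absence of cycles \eqref{balance} is vacuous. This gives (1). For (2), apply \eqref{Darboux} with small $a$ to $q_0$ on a single edge. Then $\E_\mu=\E$, and \eqref{balance} fails on a hexagon containing that edge.

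\begin{thebibliography}{99}

\bibitem{Eight} K. Ando, E. Bl{\aa}sten, P. Exner, H. Isozaki, E. Korotyaev, M. Lassas, J. Lu and H. Morioka, {\it Inverse problems for quantum graph associated with square and hexagonal lattices}, arXiv:2409.02605.

\bibitem{AIKM} K. Ando, H. Isozaki, E. Korotyaev and H. Morioka, {\it Inverse scattering on the quantum graph for graphene}, arXiv:2102.05217.

\bibitem{AIM16} K. Ando, H. Isozaki and H. Morioka, {\it Spectral properties of Schr\"odinger operators on perturbed lattices}, Ann. Henri Poincar\'e {\bf 17} (2016), 2103--2171.

\bibitem{AIM18} K. Ando, H. Isozaki and H. Morioka, {\it Inverse scattering for Schr\"odinger operators on perturbed lattices}, Ann. Henri Poincar\'e {\bf 19} (2018), 3397--3455.

\bibitem{BEILL} E. Bl{\aa}sten, P. Exner, H. Isozaki, M. Lassas and J. Lu, {\it Inverse problems for locally perturbed lattices -- Discrete Hamiltonian and quantum graph}, Ann. H. Lebesgue {\bf 7} (2024), 267--305.

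\bibitem{CM} E. B. Curtis and J. A. Morrow, {\it Inverse Problems for Electrical Networks}, World Scientific, 2000.

\bibitem{GT} F. Gesztesy and G. Teschl, {\it On the double commutation method}, Proc. Amer. Math. Soc. {\bf 124} (1996), 1831--1840.

\bibitem{IM} H. Isozaki and H. Morioka, {\it Inverse scattering at a fixed energy for discrete Schr\"odinger operators on the square lattice}, Ann. Inst. Fourier {\bf 65} (2015), 1153--1200.

\bibitem{IJ} K. Ito and A. Jensen, {\it Branching form of the resolvent at thresholds for multi-dimensional discrete Laplacians}, arXiv:1608.03779.

\bibitem{KS} E. Korotyaev and N. Saburova, {\it Scattering on periodic metric graphs}, arXiv:1507.06441.

\bibitem{KP} P. Kuchment and O. Post, {\it On the spectra of carbon nano-structures}, Comm. Math. Phys. {\bf 275} (2007), 805--826.

\bibitem{Ku09} P. Kurasov, {\it On the inverse problem for quantum graphs with one cycle}, Acta Phys. Polon. A {\bf 116} (2009), 765.

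\bibitem{Ku24} P. Kurasov, {\it Spectral Geometry of Graphs}, Birkh\"auser, 2024.

\bibitem{Ni} L. P. Nizhnik, {\it Inverse Scattering Problems for Hyperbolic Equations} (in Russian), Naukova Dumka, Kiev, 1991.

\bibitem{PT} J. P\"oschel and E. Trubowitz, {\it Inverse Spectral Theory}, Academic Press, 1987.

\bibitem{Ru} W. Rudin, {\it Fourier Analysis on Groups}, Interscience, 1962.

\bibitem{Si} B. Simon, {\it A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. {\bf 150} (1999), 1029--1057.

\bibitem{WYB} D. Wu, C.-F. Yang and N. P. Bondarenko, {\it Inverse spectral problem for the Schr\"odinger operator on the square lattice}, Inverse Problems {\bf 40} (2024), 055008.

\end{thebibliography}

\end{document}
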